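\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gap}{\operatorname{Gap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Extragradient Learning in Stochastic Games:\\ When Looking Ahead Misses the Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daskalakis, Foster and Golowich (2020) asked whether the extragradient method with a constant learning rate has last-iterate convergence in von Neumann's ratio game, the zero-sum stochastic game with one state. We show that it does not, and we locate where convergence breaks down. With two actions per player, the method converges for sufficiently small learning rates in any fixed ratio. With one more action, and at any discount factor, there is an open set of games in which small-step extragradient and optimistic learning stay away from equilibrium forever, from all but an arbitrarily small fraction of initial policies. A single $4\times5$ game defeats every common learning rate. Finally, when steps are small and one player's learning rate is $\rho\le1$ times her rival's, her worst-case average error is of order exactly $\sqrt\rho$.
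\end{abstract}

\section{Introduction}

Competitive reinforcement learning is often decentralised: each agent adjusts its own policy along the gradient of its own payoff. In zero-sum matrix games this can make play circle around the equilibrium. A one-step look-ahead, the extragradient method, turns the circles into an inward spiral \cite{korpelevich}. In zero-sum \emph{stochastic} games, the known guarantees ask for more. Either (1) one agent learns much more slowly than the other \cite{dfg}, or (2) the update is modified by a critic, a regulariser or policy-dependent weights \cite{wei,cen,anagnostides}.

Daskalakis, Foster and Golowich \cite[Open Problem 1]{dfg} asked whether look-ahead alone is enough. They posed the question for von Neumann's ratio game, the simplest stochastic game, and reported experiments in favour of convergence. A positive answer would let two agents run the same standard algorithm without agreeing on who is to be slow. We show that the answer is negative.

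Our approach comes from Askenazi-Golan, Plumb, Possnig and Zhang \cite{source}, who study firms that choose the learning rates of pricing algorithms. They evaluate an entire learning path by means of a conserved quantity in which the players' terms are weighted by the ratio of their learning rates, and by recognising a payoff term as an exact time derivative. Both devices have counterparts in ratio games. We use them to measure how much ``energy'' the players gain or lose in one turn around the equilibrium.

The outcome depends on the number of actions. With two actions each, the conserved quantity is a cubic polynomial, and its closed level curves are convex. A look-ahead step cuts inside a convex curve, so extragradient converges (Theorem~\ref{thm:two}).

A third action can reverse this, even if it is never played in equilibrium. We add a costly exit option to a repeated version of matching pennies. The player who holds the option tries it only when he is losing badly, and at a critical amplitude this happens on just one side of the cycle. Each trial pushes play outward. The energy gained per turn does not vanish with the step size, whereas the energy removed by look-ahead does. Small-step learning therefore meets a barrier that it cannot cross (Theorem~\ref{thm:three}). Two further actions per player rule out large steps as well (Theorem~\ref{thm:all}).

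We then ask how much a player gains by learning slowly. If her learning rate is $\rho$ times her rival's and steps are small, her long-run average error is $O(\sqrt\rho)$ in every ratio game. Our examples show that look-ahead does not improve this order (Proposition~\ref{prop:slow}).

\subsection{Related Literature}

The closest work is \cite{dfg}. It proves that independent policy gradient gives the slower player a small average error, provided that the ratio of the learning rates is polynomially small in the target accuracy. It also exhibits a $2\times2$ ratio game that violates the Minty condition, on which the usual analysis of extragradient rests. That example obstructs a proof but does not show divergence, and Theorem~\ref{thm:two} covers it. Relaxations of the Minty condition are studied in \cite{diakonikolas,pethick}. We are not aware of an earlier resolution of the question in \cite{dfg}.

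A second strand obtains convergence by changing the algorithm. Wei et al.\ \cite{wei} combine optimistic updates with a slowly moving critic, and Cen et al.\ \cite{cen} use entropy regularisation. Anagnostides et al.\ \cite{anagnostides} treat games in which one player controls the transitions, using optimistic updates with reweighted gradients. Our examples have a single controller, so the unmodified updates fail even in that class.

Hsieh, Mertikopoulos and Cevher \cite{hsieh} show that many min-max algorithms, including extragradient, inherit non-equilibrium attractors from the gradient flow. We use the same principle of passing from the flow to the algorithm. Their examples are general non-convex objectives. Ratio games are much more rigid: they satisfy the minimax theorem \cite{neumann,shapley}, and every first-order stationary point is an equilibrium.

Finally, conserved quantities have a long history in learning; see \cite{mertikopoulos} for a survey of the field. Singh, Kearns and Mansour \cite{singh} describe the elliptical orbits of gradient play in $2\times2$ games, and Bowling and Veloso \cite{bowling} make them spiral inward by varying the learning rates along the path. Separable first integrals for hidden bilinear games appear in \cite{vlatakis}. From \cite{source}, which concerns a Prisoner's Dilemma and does not consider stochastic games, we take the reduction to the ratio of learning rates, the weighted first integral and the exact-derivative identity. The upper bound in Proposition~\ref{prop:slow} combines the regret inequality of \cite{zinkevich} with a blocking argument of the kind used in \cite{lin}.

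\section{The Model}\label{sec:model}

Two players have $n_1$ and $n_2$ actions. In each round they draw actions $i$ and $j$ from stationary policies $x\in\Delta_{n_1}$ and $y\in\Delta_{n_2}$. Player~1 pays Player~2 the amount $R_{ij}\in[-1,1]$, and the game then stops with probability $S_{ij}\in[\zeta,1]$, where $\zeta>0$. The expected total payment is
\[
V(x,y)=\frac{x^\top Ry}{x^\top Sy}.
\]
We call $G=(R,S)$ a \emph{ratio game}. Player~1 minimises $V$ and Player~2 maximises it. Write $Z=\Delta_{n_1}\times\Delta_{n_2}$ and
\[
\Phi(x)=\max_{y'}V(x,y'),\qquad v=\min_x\Phi(x),\qquad \Gap(x,y)=\Phi(x)-\min_{x'}V(x',y).
\]
The gap is continuous and non-negative, and vanishes exactly at Nash equilibria. We call $\Phi(x)-v$ the \emph{error} of Player~1.

\subsection{Independent Learning Dynamics}

Player~$i$ has a constant learning rate $\gamma_i>0$. Put $\rho=\gamma_1/\gamma_2$ and $F=(-\gamma_1\nabla_xV,\ \gamma_2\nabla_yV)$, and let $\Pi$ be the Euclidean projection onto $Z$. The profile $z^k=(x^k,y^k)$ evolves by
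\begin{equation}\label{eq:alg}
z^{k+1}=\Pi\bigl(z^k+F(\hat z^k)\bigr),\qquad
\hat z^k=\begin{cases}
z^k&\text{(gradient)},\\
\Pi\bigl(z^k+F(z^k)\bigr)&\text{(extragradient \cite{korpelevich})},\\
\Pi\bigl(z^k+F(\hat z^{k-1})\bigr)&\text{(optimistic gradient \cite{popov})},
\end{cases}
\end{equation}
where $\hat z^{-1}\in Z$ is arbitrary. For small steps all three algorithms approximate the \emph{gradient flow} $\dot z=\Pi_{T_Z(z)}F(z)$, where $T_Z(z)$ is the tangent cone. The orbits of this flow depend on the learning rates only through $\rho$.

\subsection{The Convergence Problem}

\begin{definition}
An algorithm has \emph{last-iterate convergence} in $G$ at rates $(\gamma_1,\gamma_2)$ if, for every $z^0\in Z$, the sequence $z^k$ converges to a Nash equilibrium.
\end{definition}

The question of \cite{dfg} is whether extragradient with a suitable constant rate $\gamma_1=\gamma_2$ has this property in ratio games, for any fixed $\zeta>0$. When $\zeta=1$ the game is a matrix game, and the answer is yes \cite{korpelevich}.

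\subsection{Example}\label{sec:example}

Fix $\zeta\in(0,1)$ and a fee $m\in(0,1]$. Let $G_m$ be the game
\begin{equation}\label{eq:game}
R=\begin{pmatrix}1&-1&-m\\-\tfrac12&\tfrac12&-m\end{pmatrix},
\qquad
S=\begin{pmatrix}1&\zeta&1\\1&\zeta&1\end{pmatrix}.
\end{equation}
Call Player~2's actions Heads, Tails and Exit. Heads and Exit end the game, while Tails repeats it with probability $1-\zeta$. Equivalently, $G_m$ is a stochastic game with discount factor $1-\zeta$, one active state, one absorbing state and deterministic transitions controlled by Player~2.

Since $x^\top Ry=\frac32(x_1-\frac13)(y_1-y_2)-my_3$ and $x^\top Sy\le1$, pure deviations give
\begin{equation}\label{eq:gap}
\Phi(x)\ge\tfrac32\bigl|x_1-\tfrac13\bigr|,\qquad
\min_{x'}V(x',y)\le-\tfrac12|y_1-y_2|-my_3 .
\end{equation}
Thus $v=0$, and the unique equilibrium is $x^*=(\frac13,\frac23)$, $y^*=(\frac12,\frac12,0)$.

Exit is strictly suboptimal against $x^*$, so one might expect it to be irrelevant in the long run. However, on the face $y_3=0$ the gradient points towards Exit whenever $V<-2m/(1-\zeta)$. Player~2 is losing on two arcs of each cycle around the equilibrium. He loses more on the arc where he favours Tails, because Tails prolongs the game. For cycles of a suitable size, he therefore tries Exit on that arc only.

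\section{Learning, Inward and Outward}\label{sec:results}

\subsection{Two Actions Each}

In a $2\times2$ game, each player's payoff derivative is a function of the rival's policy alone, up to a positive factor common to both players. This yields a separable first integral.

\begin{proposition}[Energy Dissipation]\label{prop:energy}
Let $G$ be a $2\times2$ ratio game with non-constant $V$ and an interior equilibrium $z^*$, and fix $\rho>0$. There are polynomials $\psi_1,\psi_2$ of degree at most three such that
\[
H=\rho^{-1}\psi_1(x_1)+\psi_2(y_1)
\]
is constant along the gradient flow in the interior of $Z$, vanishes at $z^*$, and is positive elsewhere on $Z$. Let $H^*$ be its minimum on the boundary of $Z$. There are $\delta,c,\bar\gamma>0$ such that, for $\gamma_2\le\bar\gamma$, extragradient satisfies
\[
H(z^k)\le H^*+\delta\quad\Longrightarrow\quad H(z^{k+1})\le(1-c\gamma_2^2)\,H(z^k).
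\]
\end{proposition}

Above the level $H^*$ the flow runs into the boundary, where the projection removes energy. Together, the two sources of dissipation give global convergence.

\begin{theorem}[Convergence with Two Actions]\label{thm:two}
For every $2\times2$ ratio game and every $\rho>0$, there is $\bar\gamma>0$ such that extragradient has last-iterate convergence at rates $(\rho\gamma_2,\gamma_2)$ for all $0<\gamma_2\le\bar\gamma$.
\end{theorem}

\subsection{A Third Action}

We now return to $G_m$. Our main result shows that Theorem~\ref{thm:two} fails at the next size of game.

\begin{theorem}[Non-convergence with a Third Action]\label{thm:three}
Fix $\zeta\in(0,1)$ and $\eps\in(0,\frac16]$. There are $m_0\in(0,1]$ and $c>0$, depending only on $\zeta$ and $\eps$, with the following property. Let $\rho>0$, put $\kappa=\min\{\rho,1/\rho\}^{1/2}$, and let $0<m\le m_0\kappa$. Then there are $\bar\gamma>0$ and a neighbourhood $\mathcal N$ of $G_m$ among $2\times3$ ratio games such that
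\[
\Gap(z^k)\ge c\sqrt{m\kappa}\qquad\text{for all }k\ge0
\]
for every game in $\mathcal N$, each algorithm in \eqref{eq:alg}, all rates $(\rho\gamma_2,\gamma_2)$ with $\gamma_2\le\bar\gamma$, and every initial profile satisfying
\begin{equation}\label{eq:init}
\bigl|x^0_1-\tfrac13\bigr|\ge\eps,\qquad y^0_3\le1-\eps.
\end{equation}
\end{theorem}

Condition \eqref{eq:init} excludes a fraction $O(\eps)$ of the initial profiles, and the uniform policies satisfy it. Because the bound holds at every step, selecting the best iterate does not help.

The proof has a continuous-time part (Appendix~\ref{app:flow}) and a discrete-time part (Appendix~\ref{app:discrete}). Write $u=y_1-y_2$ and $w=\sqrt3\,y_3$. After a change of time, the payoff is proportional to the derivative of $u^2+w^2$. This lets us extend the first integral of the $2\times2$ subgame to a function $K$ with
\[
dK=\frac{1-\zeta}{2(1+\zeta)}\,w^2\,du .
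\]
So using Exit adds energy while Player~2 moves from Tails towards Heads, and removes energy while he moves back. We find an energy level at which only the first case occurs, and show that discrete orbits cannot cross it.

Theorem~\ref{thm:three} concerns small steps, and its threshold $\bar\gamma$ comes from a compactness argument. This leaves the possibility that a larger rate, tuned to the game, always works. The next result excludes it.

\begin{theorem}[No Constant Learning Rate Works]\label{thm:all}
For every $\zeta\in(0,1)$ there are a $4\times5$ ratio game with stopping probabilities in $\{\zeta,1\}$ and a constant $c>0$ with the following property. For every $\gamma>0$, extragradient at rates $(\gamma,\gamma)$ satisfies $\Gap(z^k)\ge c$ for all $k\ge1$ on a non-empty relatively open set of initial profiles, which may depend on $\gamma$.
\end{theorem}

The question of \cite{dfg} therefore has a negative answer for every $\zeta<1$. Letting one player learn slowly remains a remedy, and we can determine how effective it is.

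\begin{proposition}[The Value of Learning Slowly]\label{prop:slow}
Fix $\zeta\in(0,1)$ and $\rho\in(0,1]$, and consider any algorithm in \eqref{eq:alg}. Let $\mathcal E_N=\frac1N\sum_{k<N}(\Phi(x^k)-v)$.
\begin{enumerate}
\item[(i)] In every ratio game, from every initial profile and for every $\gamma_2\le1$, we have $\limsup_N\mathcal E_N\le C(\sqrt\rho+\gamma_2)$. The constant $C$ depends only on $\zeta,n_1,n_2$.
\item[(ii)] There is a fee $m$ such that in $G_m$, from the uniform policies and for all sufficiently small $\gamma_2$, we have $\liminf_N\mathcal E_N\ge c\sqrt\rho$. The constant $c>0$ depends only on $\zeta$.
\end{enumerate}
\end{proposition}

In the small-step limit, a ratio of order $e^2$ is thus necessary and sufficient to guarantee the slow player an average error of $e$, with or without look-ahead.

\section{Conclusion}

Look-ahead damps the neutral cycles of zero-sum matrix games, but the damping is weak when steps are small. It suffices in $2\times2$ ratio games, where cycles remain neutral. With one more action, an arbitrarily weak influence of play on the length of the game can make cycles grow. Independent policy gradient in stochastic games therefore needs something beyond extrapolation, such as a critic, regularisation or separated learning rates.

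Our results concern exact gradients and directly parametrised policies, as in the question of \cite{dfg}. The counterexample uses the boundary of the simplex, so it does not decide the corresponding question for softmax or natural policy gradient. We also leave open whether the upper bound of order $\sqrt\rho$ extends to games with many states.

\appendix

\section{Appendix}

\subsection{Preliminary Results}

Since $\nabla_yV=(R^\top x-V\,S^\top x)/(x^\top Sy)$, we have
\begin{equation}\label{eq:identity}
\langle\nabla_yV(x,y),\,y'-y\rangle=\frac{x^\top Sy'}{x^\top Sy}\bigl(V(x,y')-V(x,y)\bigr),
\end{equation}
and likewise in $x$. The prefactor lies in $[\zeta,1/\zeta]$. In particular, any profile with $z=\Pi(z+F(z))$ is a Nash equilibrium.

The next lemma is standard. We include the proof to fix the form in which we use it.

\begin{lemma}[Small-step limits]\label{lem:limit}
Let $Z$ be compact and convex, and let $f$ be a continuous vector field on $Z$. For each $n$, let
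\[
z_n^{k+1}=\Pi\bigl(z_n^k+h_n(f(z_n^k)+e_n^k)\bigr),\qquad k\ge0,
\]
where $z_n^0\in Z$, $h_n\to0^+$ and $\sup_k|e_n^k|\to0$. Interpolate $z_n^k$ linearly at the times $kh_n$. Then a subsequence converges locally uniformly to a Lipschitz path satisfying $\dot z=\Pi_{T_Z(z)}f(z)$ almost everywhere.
\end{lemma}

\begin{proof}
The interpolations are uniformly Lipschitz, so Arzel\`a--Ascoli gives a limit $z$. For $q\in Z$, non-expansiveness of $\Pi$ gives
\[
|z_n^{k+1}-q|^2\le|z_n^k-q|^2+2h_n\langle f(z_n^k),z_n^k-q\rangle+o(h_n)
\]
uniformly in $k$. Summing and passing to the limit yields
\[
|z(t)-q|^2-|z(s)-q|^2\le2\int_s^t\langle f(z),z-q\rangle\qquad(s<t).
\]
At a positive time of differentiability, this shows that $f(z)-\dot z$ lies in the normal cone. At such a time both $\dot z$ and $-\dot z$ lie in the tangent cone, so $\dot z$ is orthogonal to $f(z)-\dot z$. Hence $\dot z$ is the projection of $f(z)$ onto the tangent cone.
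\end{proof}

We call such a path a \emph{solution}. The lemma applies to all three algorithms, because $|\hat z^k-z^k|$ is of the order of the step size. It also applies when the games vary with $n$ and converge.

\subsection{Games with Two Actions Each}

Use the coordinates $\xi=x_1/\sqrt\rho$ and $\eta=y_1$, and put $h=\gamma_2/2$. Then $Z$ is a rectangle $[\xi_-,\xi_+]\times[\eta_-,\eta_+]$, the projection clips each coordinate, and an extragradient step is
\[
\hat z=\Pi(z+hf(z)),\qquad z^+=\Pi(z+hf(\hat z)),\qquad f=(-\partial_\xi V,\ \partial_\eta V).
\]
The numerator of $V$ and its denominator $D$ are affine in each variable. Hence
\begin{equation}\label{eq:AB}
\partial_\xi V=A(\eta)/D^2,\qquad\partial_\eta V=B(\xi)/D^2
\end{equation}
for some polynomials $A$ and $B$. Constants in this subsection depend on the game and on $\rho$.

\subsubsection{Proof of Proposition~\ref{prop:energy}}

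\begin{proof}
\textit{Step 1: The first integral.} Translate $z^*$ to the origin and normalise $D=1+a\xi+b\eta+b'\xi\eta$. The numerator of $V-V(0)$ is affine in each variable and vanishes at the origin together with its gradient. So $V-V(0)=\lambda\xi\eta/D$ with $\lambda\ne0$, and
\[
f=\frac{\lambda}{D^2}\bigl(-\eta(1+b\eta),\ \xi(1+a\xi)\bigr).
\]
Define
\[
H=H_1(\xi)+H_2(\eta),\qquad H_1(\xi)=\frac{\xi^2}2+\frac{a\xi^3}3,\qquad H_2(\eta)=\frac{\eta^2}2+\frac{b\eta^3}3 .
\]
This has the stated form, and $\nabla H\cdot f=0$.

Choose a closed rectangle $Z'$ that contains $Z$ in its interior and on which $D>0$. On $Z'$ we have $1+a\xi=D(\xi,0)>0$ and $1+b\eta=D(0,\eta)>0$. So $H_1$ and $H_2$ increase strictly as their arguments move away from zero, and both $H$ and $|f|^2$ lie between positive multiples of $|z|^2$. In particular,
\[
H^*=\min\{H_1(\xi_\pm),H_2(\eta_\pm)\}<H^{**}:=\min_{\partial Z'}H .
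\]

\textit{Step 2: Curvature.} Let $z\in Z\setminus\{0\}$ satisfy $H(z)<H^{**}$. Since $H$ has degree at most three,
\[
H(z+tf(z))-H(z)=t^2(c_2+c_3t),\qquad c_2=\tfrac12f^\top\nabla^2H\,f .
\]
This line meets $\partial Z'$ at parameters $t_-<0<t_+$, where the left side is positive. The affine function $c_2+c_3t$ is then positive at $t_-$ and $t_+$, so $c_2>0$. Near the origin $\nabla^2H$ is positive definite. By compactness there is $c_0>0$ such that
\begin{equation}\label{eq:curv}
f^\top\nabla^2H\,f\ge c_0|z|^2\qquad\text{whenever }z\in Z\text{ and }H(z)\le\tfrac12(H^*+H^{**}).
\end{equation}

\textit{Step 3: Clipping in the look-ahead.} Let $H(z)\le H^*+\delta$, and write $\hat z=z+hf(z)+e$. Suppose that the first coordinate is clipped. Then $\xi$ is within $O(h)$ of an endpoint, so $|z|$ is bounded below and $H_1(\xi)\ge H^*-O(h)$. It follows that $H_2(\eta)\le\delta+O(h)$, and so $\eta=O(\sqrt{\delta+h})$. The amount clipped is at most $h|\partial_\xi V|=O(h|\eta|)$. The second coordinate is symmetric, so in all cases
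\[
|e|=O\bigl(h\sqrt{\delta+h}\,|z|\bigr).
\]

\textit{Step 4: One full step.} For small $h$ the point $z+hf(\hat z)$ lies in $Z'$, where clipping cannot increase $H$. Let $f'$ be the Jacobian of $f$. Then $f(\hat z)=f+hf'f+O(|e|+h^2|z|^2)$, and Taylor's theorem gives
\[
H(z^+)-H(z)\le h^2\Bigl(\nabla H\cdot f'f+\tfrac12f^\top\nabla^2H\,f\Bigr)+O\bigl(h^2\sqrt{\delta+h}\,|z|^2\bigr).
\]
Differentiating $\nabla H\cdot f=0$ along $f$ gives $\nabla H\cdot f'f=-f^\top\nabla^2H\,f$. By \eqref{eq:curv}, the right side is at most $-c_0h^2|z|^2/4$ once $\delta$ and $h$ are small. Since $H=O(|z|^2)$, the claim follows.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
We may assume that $V$ is not constant.

\textit{Case 1: Both $A$ and $B$ have interior zeros.} By \eqref{eq:AB} and \eqref{eq:identity} there is an interior equilibrium. By Proposition~\ref{prop:energy}, it suffices to show that every orbit reaches $\{H\le H^*+\delta\}$.

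Along a solution $\dot H\le0$, and the inequality is strict whenever the projection removes an outward component of $f$. A solution along which $H$ is constant therefore satisfies $\dot z=f(z)$. Away from the origin its angular speed is
\[
\frac{|\lambda|}{D^2}\cdot\frac{\xi^2(1+a\xi)+\eta^2(1+b\eta)}{\xi^2+\eta^2},
\]
which is bounded below. So within a fixed time $T$ it meets all four half-axes inside $Z$, and this forces $H\le H^*$. Thus every solution that starts above $H^*$ strictly loses energy by time $T$.

It follows that there is $c_1>0$ such that, for all small $h$, any orbit starting in $\{H\ge H^*+\delta\}$ loses at least $c_1$ in $\lceil T/h\rceil$ steps. Otherwise Lemma~\ref{lem:limit} would give a solution with $H(z(T))\ge H(z(0))\ge H^*+\delta$. As $H$ is bounded, every orbit reaches $\{H\le H^*+\delta\}$.

\textit{Case 2: One of $A$ and $B$ has no interior zero.} After exchanging players or actions, assume $A>0$ on $(\eta_-,\eta_+)$. Then $\xi^k$ is non-increasing, with a limit $\xi^\infty$, and $\hat\xi^k\le\xi^k$. Let $L$ be a Lipschitz constant of $f$, take $hL<\frac12$, and put $d_k=|z^k-\hat z^k|$. Non-expansiveness gives
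\begin{equation}\label{eq:contract}
|z^{k+1}-\hat z^k|\le hL\,d_k .
\end{equation}

Suppose that $\xi^\infty=\xi_-$. Then $\hat\xi^k\to\xi_-$. The polynomial $B$ does not change sign on a small right neighbourhood of $\xi_-$, so $\eta^k$ is eventually monotone and converges.

Suppose instead that $\xi^\infty>\xi_-$. Then the update of $\xi^k$ is never clipped, so $A(\hat\eta^k)\to0$. Hence $\hat\eta^k$ can accumulate only at $\eta_\pm$. Its increments are $O(h)$, so for small $h$ it converges. By \eqref{eq:contract},
\[
d_k\le|\xi^{k+1}-\hat\xi^k|+|\eta^k-\hat\eta^{k-1}|+o(1)\le hL(d_k+d_{k-1})+o(1).
\]
So $d_k\to0$, and again $z^k$ converges.

In both situations the limit is a fixed point of the continuous map $z\mapsto z^+$. By \eqref{eq:contract} it satisfies $\hat z=z$, so it is a Nash equilibrium.
\end{proof}

\subsection{The Gradient Flow with a Third Action}\label{app:flow}

Fix $\zeta,\eps,\rho$ and $m\le m_0\kappa$ as in Theorem~\ref{thm:three}. In this subsection the constants in $O(\cdot)$ depend only on $\zeta$, and $m_0$ is taken small in terms of $\zeta$ and $\eps$. Put
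\[
\alpha=\frac{1-\zeta}{1+\zeta},\qquad\beta=\frac{\alpha}{\sqrt3},\qquad\theta=\frac34\sqrt\rho,\qquad\mu=\frac{m}{\sqrt3\,\theta}.
\]
Then $\mu\le m_0$ and $\theta^2\mu\le m_0$. Introduce the coordinates
\[
\xi=\frac{3}{2\theta}\Bigl(x_1-\frac13\Bigr),\qquad u=y_1-y_2,\qquad w=\sqrt3\,y_3 .
\]
Player~2's simplex becomes the triangle $\{w\ge0,\ \sqrt3|u|+w\le\sqrt3\}$. We call the edge $w=0$ its \emph{base}, and the other two edges its \emph{sides}. The payoff in $G_m$ is
\[
V=\frac{2\theta}{1+\zeta}\,W,\qquad W=\frac{\xi u-\mu w}{D},\qquad D=1+\alpha u+\beta w\in[1-\alpha,1+\alpha].
\]
On the two simplices, $|dx|^2=\frac{\rho}{2}\,d\xi^2$ and $|dy|^2=\frac12(du^2+dw^2)$. So projections remain Euclidean, and in \eqref{eq:alg} the field $F$ becomes $hf$, where
\[
h=\frac{3\sqrt{\gamma_1\gamma_2}}{1+\zeta},\qquad
f=(-\partial_\xi W,\ \partial_uW,\ \partial_wW)=\frac1D\bigl(-u,\ \xi-\alpha W,\ -\mu-\beta W\bigr).
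\]
Along a solution of $\dot z=\Pi_{T_Z(z)}f(z)$, define a new time by $d\tau=dt/D$. Primes now denote $\tau$-derivatives, and identities between derivatives hold almost everywhere. Set
\begin{align*}
b&=1+\beta w,&\sigma&=\xi+\frac{\alpha\mu w}{b},\\
I&=w+\frac\beta2(u^2+w^2),&g&=-1-\frac{\beta u\sigma b}{\mu D},\\
E&=\frac{\sigma^2}2+\frac{u^2}2+\frac{\alpha u^3}{3b},&K&=\frac{\xi^2}2+\frac{u^2}2+\frac{\alpha u^3}3+\frac{\alpha uw^2}2 .
\end{align*}
The function $E$ is the first integral of the game in which $w$ is frozen. Since $|u|\le1\le b$,
\begin{equation}\label{eq:Ebounds}
\tfrac12\sigma^2+\tfrac16u^2\le E\le\tfrac12\sigma^2+u^2,\qquad|\sigma-\xi|\le2\mu .
\end{equation}

\begin{lemma}[Path identities]\label{lem:path}
\leavevmode
\begin{enumerate}
\item[(i)] While $x$ is interior and $y$ is off the sides, every solution satisfies
\begin{equation}\label{eq:flow}
\xi'=-u,\qquad u'=\frac{\sigma b}{D},\qquad
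bw'=\begin{cases}\mu g,&w>0,\\ \mu\max\{g,0\},&w=0,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:EK}
E'=\frac{\alpha}{b^2}\Bigl(\mu\sigma-\frac{\beta u^3}3\Bigr)w',\qquad K'=\frac\alpha2\,w^2u' .
\end{equation}
\item[(ii)] Every solution satisfies $I'\le-\mu$ while $w>0$.
\item[(iii)] We have $E=K$ when $w=0$, and $E\ge K$ when $\xi\ge0\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using $D=b+\alpha u$, we compute
\begin{equation}\label{eq:field}
\xi-\alpha W=\frac{\xi b+\alpha\mu w}{D}=\frac{\sigma b}D,\qquad
-\mu-\beta W=-\frac{\mu(1+\alpha u)+\beta\xi u}{D}=\frac{\mu g}{b}.
\end{equation}
This gives \eqref{eq:flow}. Next, $\sigma'=-u+\alpha\mu w'/b^2$ and $(1+\alpha u/b)u'=\sigma$. The terms $\pm\sigma u$ in $E'$ cancel, which leaves the first formula in \eqref{eq:EK}.

For the second, note that the payoff is an exact derivative, both on and off the base:
\[
uu'+ww'=\xi u-\mu w-(\alpha u+\beta w)W=W .
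\]
Hence $\xi=u'+\alpha W=(1+\alpha u)u'+\alpha ww'$, and
\[
K'=u\bigl[-\xi+(1+\alpha u)u'+\alpha ww'\bigr]+\frac\alpha2w^2u'=\frac\alpha2w^2u' .
\]

(ii) The gradient of $I$ in $(u,w)$ is $(\beta u,b)$. By \eqref{eq:field}, its inner product with the unprojected velocity is $\beta u\sigma b/D+\mu g=-\mu$. On the side where $\pm u\ge0$, the outward normal is $(\pm\sqrt3,1)$, which has positive inner product with $(\beta u,b)$. The projection subtracts a non-negative combination of the active outward normals, so it can only lower $I'$.

(iii) Both claims follow from
\[
E-K=\frac{\alpha\mu w\xi}{b}+\frac{(\alpha\mu w)^2}{2b^2}-\frac{\alpha\beta wu^3}{3b}-\frac{\alpha uw^2}{2}.\qedhere
\]
\end{proof}

On the triangle we have $0\le w\le I<3$, and the convex function $I$ attains its maximum only at the vertex $y_3=1$. Let $I_0$ be its maximum over $\{y_3\le1-\eps\}$, and fix $I_1$ strictly between $I_0$ and $\max I$. Define
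\[
\ell=\frac\mu\beta,\qquad T=\frac{10}\mu,\qquad\mathcal U=\{E\le2\ell,\ I\le I_1\}.
\]
On $\mathcal U$, \eqref{eq:Ebounds} gives $\xi,u,\sigma=O(\sqrt\mu)$, and so $|x_1-\frac13|=O(\theta\sqrt\mu)=O(\sqrt{m_0})$. The only point of the sides with $u=0$ is the vertex $y_3=1$, which lies outside the compact set $\{I\le I_1\}$. For small $m_0$ we therefore have
\begin{equation}\label{eq:tube}
\bigl|x_1-\tfrac13\bigr|<\eps\quad\text{and}\quad y\text{ is off the sides},\qquad\text{throughout }\mathcal U .
\end{equation}
In particular, Lemma~\ref{lem:path}(i) applies on $\mathcal U$.

\begin{lemma}[Energy barrier]\label{lem:barrier}
Let $m_0$ be sufficiently small. Let $z$ be a solution on $0\le t\le T'$, where $T'\le T$, with $I\le I_1$ throughout and $E(z(T'))=\ell$. Then $z$ lies in $\mathcal U$ throughout. If $T'=T$, then $E(z(t))<\ell$ for some $t<T$.
\end{lemma}

\begin{proof}
\textit{Step 1: The energy moves slowly.} On $\mathcal U$ we have $g=O(1)$, so $w'=O(\mu)$, and \eqref{eq:EK} gives $E'=O(\mu^{5/2})$. The path has $\tau$-length $O(1/\mu)$. Going backwards from the endpoint, $E$ can thus change by only $O(\mu^{3/2})<\ell/2$ while the path is in $\mathcal U$. By continuity the whole path lies in $\mathcal U$.

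\textit{Step 2: The path returns to the base.} Now let $T'=T$. Since $D<2$, the $\tau$-length is at least $5/\mu$. As $0\le I<3$, Lemma~\ref{lem:path}(ii) forces a contact with the base within the first $3/\mu$ units. At any contact, $I=\beta u^2/2=O(\mu)$. By Lemma~\ref{lem:path}(ii) again, after the first contact we have $w\le I=O(\mu)$, and every interval without a contact has length $O(1)$.

Let $\tau_1$ be the final time. We can therefore choose a contact time $\tau_0$ with $10\le\tau_1-\tau_0=O(1)$. On $[\tau_0,\tau_1]$,
\[
w=O(\mu),\qquad E=\ell+O(\mu^{5/2}).
\]
The rest of the proof takes place on this interval.

\textit{Step 3: The incentive to exit.} Write $\xi=r\cos\phi$ and $u=r\sin\phi$, and put $r_0=\sqrt{2\ell}$. Since $\sigma=\xi+O(\mu^2)$ and $b=1+O(\mu)$, we have $\frac12r^2+\frac\alpha3u^3=\ell+O(\mu^{5/2})$. Therefore
\[
\frac{r^2}{2\ell}=1-\frac23\alpha r_0\sin^3\phi+O(\mu),\qquad
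u'=\xi(1-\alpha u)+O(\mu^{3/2}).
\]
It follows that $\phi'=(\xi u'+u^2)/r^2=1+O(\sqrt\mu)$. Substituting into $g=-1-uu'/\ell$ gives
\begin{equation}\label{eq:g}
g=-(1+\sin2\phi)+\alpha r_0\sin2\phi\,\Bigl(\sin\phi+\frac23\sin^3\phi\Bigr)+O(\mu).
\end{equation}
Let $J=[-\frac\pi3,-\frac\pi6]$, with angles taken modulo $2\pi$. Outside $J\cup(J+\pi)$, the first term of \eqref{eq:g} is at most $\frac{\sqrt3}2-1$. On $J+\pi$, the first term is non-positive and the second is at most $-\frac{\sqrt3}4\alpha r_0$. At $\phi=-\frac\pi4$, the first term vanishes and the second equals $\frac{2\sqrt2}{3}\alpha r_0$. Since $r_0$ is of order $\sqrt\mu$, for small $\mu$ we obtain
\begin{equation}\label{eq:signs}
g<0\ \text{ when }\phi\notin J,\qquad g>0\ \text{ when }\phi=-\tfrac\pi4 .
\end{equation}

\textit{Step 4: Exit is used in one quadrant only.} Consider a maximal subinterval of $[\tau_0,\tau_1]$ on which $w>0$, and let $s$ be its left endpoint. Then $w(s)=0$, and $(w+\beta w^2/2)'=\mu g$ on the subinterval. So $g(s)\ge0$, and by \eqref{eq:signs} we may take $\phi(s)\in J$. If $\phi$ reached $0$ within the subinterval, then at that moment
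\[
\frac{w+\beta w^2/2}{\mu}=\int g\,d\tau=-\int_{\phi(s)}^0(1+\sin2\phi)\,d\phi+O(\sqrt\mu)<0,
\]
because $\phi(s)\le-\frac\pi6$. This is impossible. Hence $w>0$ implies $\phi\in[-\frac\pi3,0)$. In that range $\xi>0>u$, and $u'=\sigma b/D>0$ because $\sigma\ge\xi$.

\textit{Step 5: Energy is gained.} By Step~4 and \eqref{eq:EK}, $K'\ge0$, with strict inequality when $w>0$. Since $\tau_1-\tau_0\ge10$, the angle passes through $-\frac\pi4$ modulo $2\pi$ at an interior time. Near that time $g>0$, so $w$ is strictly increasing and is positive on an interval. Thus $K(\tau_1)>K(\tau_0)$. By Step~4 and Lemma~\ref{lem:path}(iii),
\[
\ell=E(\tau_1)\ge K(\tau_1)>K(\tau_0)=E(\tau_0).\qedhere
\]
\end{proof}

\subsection{Moving to the Discrete Algorithms}\label{app:discrete}

\subsubsection{Proof of Theorem~\ref{thm:three}}

\begin{proof}
Keep the notation of Appendix~\ref{app:flow}, with $\rho$ and $m$ fixed. We use the same coordinates and the same functions $I$ and $E$ for games near $G_m$. A profile satisfying \eqref{eq:init} has $I\le I_0$. By \eqref{eq:tube} it lies outside $\mathcal U$, so it has $E>2\ell$.

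\textit{Step 1: For small $\gamma_2$ and games near $G_m$, we have $I(z^k)\le I_1$ for all $k$.} Suppose not. Then there are games converging to $G_m$, steps $h_n\to0$, and orbits satisfying \eqref{eq:init} that first have $I>I_1$ at an index $k_n$. Apply Lemma~\ref{lem:limit} from the index $\max\{0,k_n-\lceil1/h_n\rceil\}$. Along a subsequence we obtain a solution on some $[0,T']$ with $T'\le1$, $I\le I_1$ throughout and $I(z(T'))=I_1$.

If $T'<1$, this solution starts in $\{I\le I_0\}$, so in every case $T'>0$. Since $I_1>I_0$, we have $w>0$ near time $T'$. By Lemma~\ref{lem:path}(ii), $I$ is strictly decreasing there. This contradicts $I\le I(z(T'))$.

\textit{Step 2: For small $\gamma_2$ and games near $G_m$, we have $E(z^k)>\ell$ for all $k$.} Suppose not. Take sequences as before, now with $k_n$ the first index at which $E\le\ell$. Apply Lemma~\ref{lem:limit} from the index $\max\{0,k_n-\lceil T/h_n\rceil\}$. By Step~1, we obtain a solution on some $[0,T']$ with
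\[
T'\le T,\qquad I\le I_1,\qquad E\ge\ell,\qquad E(z(T'))=\ell .
\]
If $T'<T$, then $z(0)$ satisfies \eqref{eq:init} and so lies outside $\mathcal U$. This contradicts the first conclusion of Lemma~\ref{lem:barrier}. If $T'=T$, then $E\ge\ell$ contradicts the second.

\textit{Step 3: The gap.} By Step~2 and \eqref{eq:Ebounds}, $|\sigma^k|+|u^k|\ge\sqrt\ell$. Since $\ell\ge\sqrt3\,\mu$ and $\mu$ is small,
\begin{equation}\label{eq:away}
|\xi^k|+|u^k|\ge\sqrt\ell-2\mu\ge\sqrt\mu\qquad\text{for all }k .
\end{equation}
By \eqref{eq:gap}, the gap of $z^k$ in $G_m$ is at least
\[
\theta|\xi^k|+\tfrac12|u^k|\ge\tfrac12\min\{\theta,1\}\sqrt\mu\ge\tfrac14\sqrt{m\kappa}.
\]
The gap depends continuously on $(R,S)$, uniformly on $Z$. After shrinking $\mathcal N$, the theorem holds with $c=\frac18$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}
Apply Theorem~\ref{thm:three} with $\eps=\frac1{10}$, $\rho=1$ and $m=m_0$, and let $\bar\gamma$ be the resulting threshold. For a small $\delta>0$ with $5\delta/\zeta\le\bar\gamma$, consider the payment matrix
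\[
\left(\begin{array}{ccc|cc}
\delta&-\delta&-\delta m&-\frac12&-\frac12\\[2pt]
-\frac\delta2&\frac\delta2&-\delta m&-\frac12&-\frac12\\[2pt]\hline
\frac12&\frac\zeta2&\frac12&1&-1\\[2pt]
\frac12&\frac\zeta2&\frac12&-1&1
\end{array}\right),
\]
with stopping probabilities $s=(1,\zeta,1,1,1)$ in every row. Call the first two rows and first three columns \emph{old}, and the others \emph{new}. Recall that the projection of a vector $p$ onto a simplex is $(p-t\mathbf1)_+$, where the normalising threshold $t$ depends continuously on $p$.

\textit{Case 1: $\gamma\ge5/\zeta$.} At a pure profile of new actions, $V=\pm1$ and the gap equals $2$. Player~1's partial derivative is $-1-V$ for her best new row, $1-V$ for the other new row, and $-\frac12-V$ for the old rows. Player~2's partial derivative is $1-V$ for his best new column, $-1-V$ for the other new column, and $s_j(\frac12-V)$ for an old column $j$.

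So for each player one new action is better than all other actions by at least $\zeta/2$. After multiplication by $\gamma$, this lead exceeds $2$. Consequently, a projected step from any point, using a gradient evaluated at or near such a profile, lands on a pure profile of new actions. Every orbit starting near such a profile thus has gap $2$ for all $k\ge1$.

\textit{Case 2: $\gamma<5/\zeta$.} Let $Z_0$ be the face of $Z$ on which only old actions are used. On $Z_0$ the payoff is $\delta$ times that of $G_m$, and the partial derivatives for old actions are $O(\delta)$. For small $\delta$, those for new rows are at least $\frac14$, and those for new columns are at most $-\frac14$.

Consider a step from a point of $Z_0$ that uses a gradient evaluated on $Z_0$. Each player's threshold $t$ is at least the smallest increment of an old coordinate, since otherwise the old coordinates would sum to more than one. The new coordinates therefore lie strictly below the threshold, and the step ends in $Z_0$. By continuity, the same holds when both points are close to $Z_0$.

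It follows that $Z_0$ is invariant, and that on it the algorithm is extragradient for $G_m$ at the rate $\delta\gamma\le\bar\gamma$. Moreover, one extragradient step maps a small neighbourhood in $Z$ of the barycentre of $Z_0$ into $Z_0$. The barycentre moves by $O(\delta)$, uniformly in $\gamma<5/\zeta$. So if $\delta$ and the neighbourhood are small, the image satisfies \eqref{eq:init}. On $Z_0$ the gap is at least $\delta$ times the gap in $G_m$. Theorem~\ref{thm:three} now gives a positive lower bound for all $k\ge1$ that does not depend on $\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slow}}

\begin{proof}
(i) Here $C$ denotes constants depending only on $\zeta,n_1,n_2$. Write $V_k=V(z^k)$. Since $\gamma_1\le\gamma_2$, we have $|\nabla V(\hat z^k)-\nabla V(z^k)|\le C\gamma_2$. For any policies $x'$ and $y'$, non-expansiveness of the projection gives
\begin{align}
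\langle\nabla_yV(z^k),y'-y^k\rangle&\le\frac{|y^k-y'|^2-|y^{k+1}-y'|^2}{2\gamma_2}+C\gamma_2,\label{eq:regy}\\
\langle\nabla_xV(z^k),x^k-x'\rangle&\le\frac{|x^k-x'|^2-|x^{k+1}-x'|^2}{2\gamma_1}+C\gamma_2.\label{eq:regx}
\end{align}

Divide time into blocks of $M=\lceil(\gamma_1\gamma_2)^{-1/2}\rceil$ steps. In each block, let $y'$ be a best response to Player~1's first policy of the block. Her policy moves by at most $C\gamma_1M$ within the block, so $V(x^k,y')\ge\Phi(x^k)-C\gamma_1M$. By \eqref{eq:identity} and $\Phi(x^k)\ge V_k$, the left side of \eqref{eq:regy} is at least $\zeta(\Phi(x^k)-V_k)-C\gamma_1M$. Averaging over the block gives
\begin{equation}\label{eq:track}
\frac1M\sum_k\bigl(\Phi(x^k)-V_k\bigr)\le C\Bigl(\frac1{\gamma_2M}+\gamma_1M+\gamma_2\Bigr)\le C(\sqrt\rho+\gamma_2).
\end{equation}

Now let $x'$ minimise $\Phi$, so that $V(x',y^k)\le v$. By the analogue of \eqref{eq:identity} in $x$, the left side of \eqref{eq:regx} is at least
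\[
\zeta\bigl(\Phi(x^k)-v\bigr)-\zeta^{-1}\bigl(\Phi(x^k)-V_k\bigr).
\]
Averaging over $k<N$, letting $N\to\infty$ and using \eqref{eq:track} proves (i).

(ii) Apply Theorem~\ref{thm:three} with $\eps=\frac16$ and $m=m_0\sqrt\rho$. Then $\mu=4m_0/(3\sqrt3)$ depends only on $\zeta$. Since $\theta\le\frac34$, the strip $|\xi|\le\frac12\sqrt\mu$ lies in the interior of Player~1's policy set. Within this strip, \eqref{eq:away} gives $|u^k|\ge\frac12\sqrt\mu$, and uniformly in $k$ as $h\to0$,
\[
\xi^{k+1}-\xi^k=-h\bigl(u^k/D(z^k)+o(1)\bigr),\qquad u^{k+1}-u^k=o(1).
\]
So for small $h$, the sign of $u^k$ is constant during each visit to the strip. During the visit $\xi^k$ moves monotonically, by between $c_1h$ and $c_2h$ per step, where $c_1,c_2>0$ depend only on $\zeta$.

Each visit to the narrower strip $|\xi|\le\frac14\sqrt\mu$ therefore lasts at most $1+\sqrt\mu/(2c_1h)$ steps. It is followed by at least $\sqrt\mu/(4c_2h)-1$ steps outside that strip. Hence the long-run fraction of steps with $|\xi^k|>\frac14\sqrt\mu$ is bounded below by a positive constant depending only on $\zeta$. Finally, \eqref{eq:gap} gives $\Phi(x^k)-v\ge\theta|\xi^k|=\frac34\sqrt\rho\,|\xi^k|$, which proves (ii).
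\end{proof}

\end{document}
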